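\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OD}{\mathrm{OD}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{frontmatter}
\title{Ordered designs with strength close to their order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ordered design $\OD(t,t+1,v)$ is subject to no divisibility condition, and it is natural to ask for which $k=v-t-1$ one exists for every strength $t$. This is also the question of whether the hat puzzle with $k$ spare hats always has a perfect strategy. The answer is yes for $k\leq1$. Pratt, Wagon, Wiener and Zieli\'nski \cite{PWWZ} showed by computer that it is no for $k=2$.

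We prove that the answer is no for every $k\geq2$: such a design must have $v\leq k^3$, and equality is possible for $k=2$. More generally, if $t\leq n-2$ and $n>(n-t-1)^3$, then the smallest support of a $t$-wise uniform distribution on the symmetric group $S_n$ has size exactly $n!/2$.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $1\leq t<m\leq v$. An \emph{arrangement} of length $m$ is an $m$-tuple of distinct elements of a fixed $v$-set; there are $(v)_m=v(v-1)\cdots(v-m+1)$ of them. An \emph{ordered design} $\OD_\lambda(t,m,v)$, where $\lambda\geq1$, is a multiset of arrangements of length $m$ (called \emph{rows}) whose restriction to any $t$ coordinates contains each arrangement of length $t$ exactly $\lambda$ times. We call $t$ the \emph{strength} and $v$ the \emph{order}, and we omit $\lambda$ when it equals $1$. The design is \emph{simple} if no row is repeated. A partition of all arrangements of length $m$ into designs $\OD_\lambda(t,m,v)$ is a \emph{large set}. Ordered designs and their large sets were studied by Teirlinck \cite{Tei88,Tei92}; see also \cite{Bie}.

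The case $m=v$ concerns permutations. Write $[n]=\{1,\ldots,n\}$. A function $f:S_n\rightarrow\R$ is \emph{$t$-uniform} if the sum of $f(\pi)$ over all $\pi$ with $\pi(a_1)=b_1,\ldots,\pi(a_t)=b_t$ is the same for all arrangements $a,b$ of length $t$ in $[n]$. A probability distribution with this property is usually called $t$-wise uniform, or $t$-wise independent. Kuperberg, Lovett and Peled \cite{KLP} proved that $S_n$ has a nonempty subset of size at most $(cn)^{ct}$ with a $t$-uniform indicator function, where $c$ is an absolute constant. This bound says nothing when $t$ is close to $n$. In that range the obvious example is the alternating group, which is $t$-uniform for every $t\leq n-2$.

The case $m=t+1$, $\lambda=1$ arises in a hat puzzle \cite{Kho,PWWZ}. There are $m$ players in a line, wearing a uniformly random arrangement taken from $v=m+k$ different hats. Each player sees the hats in front of him. Starting from the back, each guesses his own hat aloud, and the team wins if all guesses are right. Two winning arrangements cannot differ in just one coordinate, because the player in that position would have the same information in both. Conversely, the team can win on any set of arrangements with this property: each player assumes that the earlier guesses were right and names the only hat that completes a member of the set. Hence the winning probability is at most $1/(k+1)$. A strategy reaching this value is called \emph{perfect}, and it exists if and only if an $\OD(m-1,m,m+k)$ exists.

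No divisibility condition restricts these parameters, so one may expect a perfect strategy in all cases. This conjecture is the subject of \cite{PWWZ}. The earlier results that bear on it include the following.
\begin{theorem}\label{thm:known}
\begin{enumerate}
\item An $\OD(t,t+1,t+1)$ and an $\OD(t,t+1,t+2)$ exist for every $t$. They come from the symmetric and the alternating group, respectively.
\item Ordering the blocks of a Steiner system $S(t,t+1,v)$ in all ways gives an $\OD(t,t+1,v)$. So for each $t$ there are designs of infinitely many orders \cite{Kee}.
\item An $\OD(t,t+1,t+3)$ exists for $t\leq5$, but not for $t=6$ \cite{PWWZ}.
\end{enumerate}
\end{theorem}

The nonexistence statement in Theorem \ref{thm:known} was obtained by computer and concerns only $k=2$. As far as we know, it was undecided for every $k\geq3$ whether perfect strategies exist for all $m$. We settle this question for all $k$, as a consequence of a bound that holds for every $t$-wise uniform distribution.

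The closest earlier results are for the Boolean cube. Fon-Der-Flaass \cite{FDF} proved that an unbalanced nonconstant Boolean function of $n$ variables has correlation immunity at most $2n/3-1$, and Khalyavin \cite{Kha} extended this to orthogonal arrays with repeated rows. From them we take the idea of comparing the spectrum of a function with that of its square. The two facts about $S_n$ that we combine with it are also known in other forms. Lemma \ref{lem:span} is a version of the spectral description of multiply transitive sets, see Martin and Sagan \cite{MS}. Lemma \ref{lem:triple} can be deduced from Regev's bound \cite{Reg} on the number of rows in a Kronecker product. We give direct proofs of both.

\section{Main results}
We write $\E f$ for the average of $f$ over $S_n$. Our main theorem is the following.
\begin{theorem}\label{thm:main}
Let $1\leq t\leq n-2$ and $n>(n-t-1)^3$. If $f:S_n\rightarrow\R$ is nonnegative, $t$-uniform and not identically zero, then
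\[
\E f^2\leq2(\E f)^2,
\]
and the support of $f$ has at least $n!/2$ elements. If moreover $f$ is constant on its support, then the support has exactly $n!/2$ or $n!$ elements.
\end{theorem}

Thus for $n-1-n^{1/3}<t\leq n-2$, no $t$-wise uniform distribution has a smaller support than the alternating group. For ordered designs we obtain:
\begin{cor}\label{cor:od}
Let $1\leq t<m\leq v$, $t\leq v-2$ and $v>(v-t-1)^3$. Then every $\OD_\lambda(t,m,v)$ has at least $(v)_m/2$ distinct rows, and a simple one has exactly $(v)_m/2$ or $(v)_m$ rows. In particular, a large set consists of at most two designs.
\end{cor}

An $\OD(m-1,m,m+k)$ contains a proportion $1/(k+1)$ of all arrangements, which is less than $1/2$ when $k\geq2$. This answers the question of the introduction.
\begin{cor}\label{cor:hats}
If $k\geq2$ and $m>k^3-k$, then there is no $\OD(m-1,m,m+k)$, and so no perfect strategy for $m$ players and $k$ spare hats. Consequently, perfect strategies exist for all $m$ if and only if $k\leq1$.
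\end{cor}

For $k=2,3,4,5$ this excludes $m\geq7,25,61,121$, respectively. The value for $k=2$ is best possible, as the example in Section \ref{sec:eg} shows. We do not determine the largest possible $m$ when $k\geq3$. For general $k$, the next result shows that the cube in Theorem \ref{thm:main} cannot be replaced by any power smaller than the square.

\begin{theorem}\label{thm:square}
Let $1\leq t\leq n-2$ and $n\leq(n-t-1)^2$. Then there is a $t$-wise uniform distribution on $S_n$ whose support has fewer than $n!/2$ elements.
\end{theorem}

To prove Theorem \ref{thm:main} we show that the third central moment of a $t$-uniform function vanishes, whereas it is positive for a nonnegative function with small support. The next section carries this out.

\section{The Proofs}
Fix $1\leq t\leq n-2$ and put $k=n-t-1$. Permutations are composed from right to left, and $S_n$ acts on the real functions on $S_n$ by $(\sigma g)(\pi)=g(\pi\sigma)$. For $K\subset[n]$, let $S_K$ be the group of permutations fixing every point outside $K$, and let $e_K=\sum_{\sigma\in S_K}\sigma$. Define
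\[
V_k=\{g:S_n\rightarrow\R\mid e_Kg=0\text{ for all }K\subset[n]\text{ with }|K|=k+1\}.
\]
Since $e_K\sigma=\sigma e_{\sigma^{-1}(K)}$, the space $V_k$ is an $S_n$-module.

The permutations taking prescribed values on $t$ given points form a coset $\pi S_K$, where $K$ is the set of the other $k+1$ points. So $f$ is $t$-uniform exactly when its average on every such coset is $\E f$. In other words,
\begin{equation}\label{eqn:uniform}
f\text{ is $t$-uniform}\iff f-\E f\in V_k.
\end{equation}

Call a vector $g$ of an $S_n$-module \emph{$k$-alternating} if there is a colouring $c:[n]\rightarrow[k]$, not necessarily onto, such that
\begin{equation}\label{eqn:alt}
(i\;j)g=-g\qquad\text{whenever $i\neq j$ and $c(i)=c(j)$.}
\end{equation}
In that case $\sigma g$ is also $k$-alternating, with the colouring $c\circ\sigma^{-1}$.

We need two standard facts from representation theory \cite[Section 4]{Jam}. First, the irreducible real $S_n$-modules are the Specht modules $S^\mu$, where $\mu$ runs over the partitions of $n$. Second, for a tableau $T$ of shape $\mu$, the module $S^\mu$ contains the polytabloid $w_T$. The column group of $T$ acts on $w_T$ by the sign character, and the tabloid $\{T\}$ has coefficient $1$ in $w_T$. If $R_T$ is the row group, it follows that $u_T=\sum_{\sigma\in R_T}\sigma w_T$ is a nonzero vector fixed by $R_T$, because $\{T\}$ has coefficient $|R_T|$ in it.

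\begin{lemma}\label{lem:span}
The module $S^\mu$ is annihilated by all $e_K$ with $|K|=k+1$ if and only if $\mu_1\leq k$. The space $V_k$ is spanned by $k$-alternating functions.
\end{lemma}
\begin{proof}
If $\mu_1\geq k+1$, choose $K$ inside the first row of $T$. Then $e_Ku_T=(k+1)!\,u_T\neq0$.

If $\mu_1\leq k$, colour each point by its column in $T$. This shows that $w_T$ is $k$-alternating. Its images under $S_n$ are $k$-alternating as well, and they span the irreducible module $S^\mu$. Now let $g$ satisfy (\ref{eqn:alt}). Any $(k+1)$-set $K$ contains two points $i,j$ of the same colour, so $e_Kg=e_K(i\;j)g=-e_Kg$. Hence $e_K$ annihilates $S^\mu$.

Finally, write $V_k$ as a direct sum of irreducible submodules. By the first paragraph, each of them is isomorphic to some $S^\mu$ with $\mu_1\leq k$. By the second, each is spanned by $k$-alternating functions.
\end{proof}

\begin{lemma}\label{lem:triple}
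If $n>k^3$, then $\E(g_1g_2g_3)=0$ for all $g_1,g_2,g_3\in V_k$, the product being taken pointwise.
\end{lemma}
\begin{proof}
The expression is trilinear, so by Lemma \ref{lem:span} we may assume that $g_1,g_2,g_3$ are $k$-alternating, with colourings $c_1,c_2,c_3$. The map $i\mapsto(c_1(i),c_2(i),c_3(i))$ takes at most $k^3<n$ values. Hence there are $i\neq j$ that have the same colour in each of the three colourings. Replacing $\pi$ by $\pi\,(i\;j)$ permutes $S_n$ and changes the sign of all three factors. Therefore $\E(g_1g_2g_3)=-\E(g_1g_2g_3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Scale $f$ so that $\E f=1$, and put $s=\E f^2$. By (\ref{eqn:uniform}) and Lemma \ref{lem:triple},
\begin{equation}\label{eqn:moment}
0=\E(f-1)^3=\E f^3-3s+2.
\end{equation}
As $f\geq0$, the Cauchy--Schwarz inequality gives
\[
s^2=\bigl(\E(f^{1/2}f^{3/2})\bigr)^2\leq\E f\cdot\E f^3=\E f^3.
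\]
Together with (\ref{eqn:moment}) this yields $(s-1)(s-2)\leq0$, so $s\leq2$.

Let the support of $f$ have $\rho\,n!$ elements. A second use of Cauchy--Schwarz gives $1=(\E f)^2\leq\rho s$, and so $\rho\geq1/2$.

If $f$ is constant on its support, that constant is $1/\rho$. Then $s=1/\rho$ and $\E f^3=s^2$, so (\ref{eqn:moment}) reads $(s-1)(s-2)=0$. Hence $\rho=1$ or $\rho=1/2$.
\end{proof}

To pass to ordered designs, we extend each row to a permutation in all possible ways. We must check that uniformity also holds on the added coordinates.

\begin{lemma}\label{lem:extend}
Let $\mathcal{D}$ be an $\OD_\lambda(t,m,v)$ on $[v]$. For $\pi\in S_v$, let $f(\pi)$ be the multiplicity of $(\pi(1),\ldots,\pi(m))$ in $\mathcal{D}$. Then $f$ is $t$-uniform.
\end{lemma}
\begin{proof}
Choose $\pi$ at random with probability proportional to $f(\pi)$, and let $H=[v]\setminus[m]$. We show that for each $t$-set $A\subset[v]$, the restriction $\pi|_A$ equals any given injection with probability $1/(v)_t$. We use induction on $|A\cap H|$. For $A\cap H=\emptyset$, this is the definition of an ordered design.

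Otherwise take $h\in A\cap H$ and put $B=A\setminus\{h\}$. Fix an injection $b:B\rightarrow[v]$ and a symbol $z\notin b(B)$. For each of the $v-t+1$ positions $i\notin B$, let
\[
p_i=\Pr\bigl(\pi|_B=b\text{ and }\pi(i)=z\bigr).
\]
We make three observations.
\begin{enumerate}
\item If $i\in[m]\setminus B$, then $p_i=1/(v)_t$, by the induction hypothesis for $B\cup\{i\}$.
\item Such an $i$ exists, as $|B|<m$. The restriction to $B\cup\{i\}$ is uniform, and hence so is $\pi|_B$. The symbol $z$ occurs in exactly one position, so
\[
\sum_{i\notin B}p_i=\Pr(\pi|_B=b)=\frac{1}{(v)_{t-1}}=\frac{v-t+1}{(v)_t}.
\]
\item The function $f$ is fixed by $S_H$, so $p_i$ has the same value for all $i\in H\setminus B$.
\end{enumerate}
By the first two observations, this common value is $1/(v)_t$. In particular $p_h=1/(v)_t$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:od}]
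Each arrangement of length $m$ extends to $(v-m)!$ permutations. So if $\mathcal{D}$ has $N$ distinct rows, the function $f$ of Lemma \ref{lem:extend} is supported on a proportion $N/(v)_m$ of $S_v$. If $\mathcal{D}$ is simple, then $f$ is constant on its support. Now apply Theorem \ref{thm:main} with $n=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Since $n\leq k^2$, there is a partition $\mu$ of $n$ with at most $k$ rows and at most $k$ columns. Let $\chi$ be the character of $S^\mu$ and $d$ its degree. Then $\sgn\cdot\chi$ is the character of the conjugate partition, which also has at most $k$ columns.

The value $(e_K\chi)(\pi)$ is the trace of $\pi e_K$ on $S^\mu$, so $\chi\in V_k$ by Lemma \ref{lem:span}. In the same way, $\sgn\cdot\chi$ and $\sgn$ belong to $V_k$. Therefore
\[
f=(1+\sgn)(1-\chi/d)
\]
satisfies $f-1\in V_k$. Functions in $V_k$ have average zero, so $\E f=1$, and $f$ is $t$-uniform by (\ref{eqn:uniform}). It is nonnegative because $|\chi|\leq d$. It vanishes at every odd permutation and at the identity, so $f/n!$ is the required distribution.
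\end{proof}

\begin{rem}
The hypothesis of Lemma \ref{lem:triple} is sharp for every $k$. If $n\leq k^3$, choose colourings $c_1,c_2,c_3:[n]\rightarrow[k]$ that together distinguish all points. Let $G_j$ be the group of permutations preserving $c_j$, and let $g_j$ equal $\sgn$ on $G_j$ and $0$ elsewhere. Then $g_j\in V_k$, while $g_1g_2g_3$ is the indicator function of the identity.
\end{rem}

\section{Example: an $\OD(5,6,8)$}\label{sec:eg}

We finish with a design for which $k=2$ and $v=k^3$. Its existence is known from \cite{PWWZ}. The description below can be checked by hand.

Take $\mathbb{F}_2^3$ as the set of symbols. Let $x=(x_1,\ldots,x_6)$ be an arrangement, and let $a,b$ be the two unused symbols. Translation by $\delta=a+b$ interchanges $a$ and $b$, so it pairs up the entries of $x$. Thus
\[
M(x)=\{ij\mid x_i+x_j=\delta\}
\]
is a perfect matching of the complete graph on $[6]$. Fix the 1-factorization $\mathcal{F}$ of this graph that consists of
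\begin{align*}
&\{12,34,56\},\quad\{13,25,46\},\quad\{14,26,35\},\\
&\{15,24,36\},\quad\{16,23,45\}.
\end{align*}
We claim that $\mathcal{D}=\{x\mid M(x)\in\mathcal{F}\}$ is an $\OD(5,6,8)$.

Fix a coordinate $i$ and distinct entries in the other five coordinates. Let $u_1,u_2,u_3$ be the three symbols available for $x_i$. Their sum $w$ differs from each of them, so $w=x_j$ for some $j\neq i$. The set $P=\{u_1,u_2,u_3,w\}$ is an affine plane, and the entries in the four coordinates other than $i,j$ form the parallel plane $P'$.

The choice $x_i=u_l$ gives $\delta=u_l+w$, and so $ij\in M(x)$. As $l$ varies, $\delta$ runs through the three nonzero directions of $P$, which pair up the points of $P'$ in the three possible ways. The three choices of $x_i$ therefore give exactly the three perfect matchings containing the edge $ij$. Just one of these lies in $\mathcal{F}$, and the claim follows.

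For instance, write the vectors as the binary numbers $0,\ldots,7$, and let the first five entries be $0,1,2,3,4$. The vectors $5,6,7$ have sum $w=4=x_5$, so the matching must be $\{12,34,56\}$. Hence $\delta=x_1+x_2=1$, and the row is $(0,1,2,3,4,5)$.

Keeping the rows with a given last entry and deleting that entry turns an $\OD(t,t+1,v)$ into an $\OD(t-1,t,v-1)$. With Corollary \ref{cor:hats}, this gives a proof without computer search that an $\OD(t,t+1,t+3)$ exists if and only if $t\leq5$.

\end{document}
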